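\documentclass[10pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{problem}{Splitting problem}
\newtheorem*{corintro}{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}
\title{Spherical fibrations without little disks}
\author{Claude}
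\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for every $d\geq 3$, some spherical fibration of rank $d$ over a finite complex does not come from a family of little $d$-disks operads. Hence the map $B\Aut(\E_d)\to BG(d)$ has a section only for $d\leq 2$. The fibration cannot be realized even stably by little $N$-disks operads with $N<2d-2$. The obstruction is a primitive class in the mod $p$ cohomology of $QS^0$, which we prove to vanish on the equivariant self-equivalences of free $C_p$-spheres of small dimension. As an application, for $n\geq 2$ a fibration with fiber $S^n$ need not have a fiberwise configuration space of two points with its symmetry.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph*{Twisting the little disks operad.}
The little disks operad $\E_d$ carries a homotopy coherent action of the group $\Top(d)$ of homeomorphisms of $\R^d$ \cite[Section 5.4.2]{Lu}. Every $\R^d$-bundle therefore determines a family of operads over its base. For the tangent bundle of a manifold, this family is the local input of factorization homology \cite{AF} and of the theory of configuration categories \cite{BW}.

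The family remembers the spherical fibration of the bundle, as its space of binary operations. Writing $G(d)$ for the monoid of self-equivalences of $S^{d-1}\simeq\E_d(2)$, we thus have maps
\[
O(d)\longrightarrow\Top(d)\longrightarrow\Aut(\E_d)\stackrel{a}{\longrightarrow}G(d);
\]
see \cite{RW} for their role in geometric topology. Poincar\'e complexes, and fibrations whose fibers are manifolds only up to homotopy, have spherical fibrations in place of tangent bundles. Extending the above constructions to them leads to the following question.

\begin{problem}
Does the map $B\Aut(\E_d)\to BG(d)$ admit a section? Equivalently, is every spherical fibration of rank $d$ the space of binary operations of a family of little $d$-disks operads?
\end{problem}

\paragraph*{Evidence for a splitting.}
The answer is positive for $d\leq 2$, since $O(d)\simeq G(d)$ in this range. In higher dimensions, several results point in the same direction. Khoroshkin and Willwacher \cite{KW} showed that, over the reals, the action of $SO(d)$ on $\E_d$ is governed by the Euler class or the top Pontryagin class, which are the classes that survive for spherical fibrations. Boavida de Brito and Horel \cite[Section 7]{BH} lifted individual self-equivalences of the $p$-completed sphere to the completed configuration category of $\R^d$.

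The problem is also a local and parametrized form of the question of homotopy invariance of configuration spaces. That invariance holds after suspension, by Aouina and Klein \cite{AK}, and for up to $c$ points in $c$-connected closed smooth manifolds, by recent work of Idrissi \cite{Id}. The closest result to ours is an example in \cite[Section 4.2]{Id} of a fiber homotopy trivial $S^3$-bundle whose bundle of three-point configurations is not fiber homotopy trivial. It shows that configuration spaces are not \emph{unique} in families. The splitting problem concerns their \emph{existence}.

\paragraph*{Equivariant self-equivalences of spheres.}
A family of operads gives a spherical fibration with a fiberwise free involution. Stably, spherical fibrations with a free action of the cyclic group $C_p$ are well understood. Becker and Schultz \cite{BS} identified the relevant forgetful map of monoids with a transfer, which has a $p$-local section by the Kahn--Priddy theorem \cite{KP}, and Mann and Miller \cite{MM} computed the characteristic classes. For fibrations over a suspension, an obstruction of this kind must therefore depend on the rank.

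\subsection*{Main results}

\paragraph*{Solution of the splitting problem.}
Our first result answers the question in all dimensions.

\begin{thmintro}\label{thm:A}
Let $d\geq 3$. The map $a\colon\Aut(\E_d)\to G(d)$ has no homotopy right inverse, even as a map of spaces. Consequently, $B\Aut(\E_d)\to BG(d)$ has a section if and only if $d\leq 2$.

Moreover, if $p$ is a prime and $d\geq 3$ is either odd or at least $2p$, then the map induced by $a$ on identity components has no homotopy right inverse after localization at $p$.
\end{thmintro}

We know of no earlier answer for any $d\geq 3$. For odd $d$, one can be extracted from classical homotopy theory, because the antipodal map then has degree $-1$ (proposition \ref{prop:odd}). That argument gives nothing for even $d$, nor after stabilization.

\paragraph*{A lower bound on stabilization.}
One might hope to repair the failure by adding a fixed number of trivial directions. The next result shows that the dimension has to be almost doubled.

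\begin{thmintro}\label{thm:B}
Let $p$ be a prime and $m\geq 1$, with $m$ even if $p$ is odd. There is a spherical fibration $\xi$ of rank $m+2$ over a finite complex with the following property: if $\xi$ is stably equivalent to the space of binary operations of a family of little $N$-disks operads, then
\[
(p-1)N\geq pm+2 .
\]
In particular, for every $d\geq 3$ there is a spherical fibration of rank $d$ that requires $N\geq 2d-2$.
\end{thmintro}

For $p=2$ the fibration is explicit. When $d=3$, its base is the suspension of the classifying space of the braid group on eight strands.

\paragraph*{Fiberwise free actions.}
We deduce theorem \ref{thm:B} from a vanishing result that involves no operads (theorem \ref{thm:vanishing}). The same result gives the following limit on desuspensions of the Kahn--Priddy section.

\begin{thmintro}\label{thm:C}
Let $p$ and $m$ be as above. There is a spherical fibration of rank $m+2$ over a finite complex which is not stably equivalent to any spherical fibration of rank at most $pm+1$ with a fiberwise free $C_p$-action.
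\end{thmintro}

\begin{corintro}[Corollary \ref{cor:conf}]
For every $n\geq 2$, there is a fibration with fiber $S^n$ over a finite complex that has no $\Sigma_2$-equivariant fiberwise configuration space of two points.
\end{corintro}

The proof compares two growth rates. A self-map of a sphere can be thought of as a configuration of points, and an equivariant self-map as a configuration of free orbits. For $q$ a power of $p$, configurations of $q$ points in $\R^{m+1}$ carry a nonzero Euler class of degree $m(q-1)$. Configurations of $q/p$ free orbits in $S^{n-1}$ have no cohomology above degree $(q/p)(n-2)+1$. If $n\leq pm+1$, the first number exceeds the second for large $q$.

We do not claim that the bounds in theorems \ref{thm:B} and \ref{thm:C} are optimal. We also leave open the $p$-local splitting problem for even $d$ with $4\leq d<2p$.

\paragraph*{Organization of the paper.}
In section \ref{sec:classes} we construct the obstruction class and reduce theorems \ref{thm:B} and \ref{thm:C} to two statements. The first is the vanishing of the class on equivariant self-equivalences, proved in section \ref{sec:vanishing}. The second produces a free $C_p$-sphere from the operad, and is proved in section \ref{sec:operads}. Section \ref{sec:applications} contains the proof of theorem \ref{thm:A} and the application to configuration spaces. The appendix states the four main results from the literature on which we rely.

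\paragraph*{Notations and conventions.}
\begin{itemize}
\item A spherical fibration of \emph{rank} $n$ has fiber $S^{n-1}$. The identity component of $G(n)$ is denoted $SG(n)$. Spaces are replaced by CW approximations when needed.
\item We model $\E_N$ by the little cubes operad, with $\E_N(0)=*$. Its automorphism space $\Aut(\E_N)$ is taken in the $\infty$-category obtained from topological operads by inverting weak equivalences. Since $\E_N(1)\simeq *$, Lurie's $\infty$-operads give the same space \cite[Section 2.3]{HKK}. Its identity component is $\Aut_0(\E_N)$. A \emph{family of little $N$-disks operads} over $B$ is a map $B\to B\Aut(\E_N)$.
\item An orthogonal representation $V$ of $C_p$ is \emph{free} if the action on its unit sphere $S(V)$ is free. We write $G(V)$ for the monoid of equivariant self-equivalences of $S(V)$, and $G_0(V)$ for its identity component. A \emph{fiberwise free $C_p$-action} on a spherical fibration is a lift of its classifying map to $BG(V)$ for some free $V$. Since $S(V)$ is a free $C_p$-complex, $G(V)$ is also the automorphism space of $S(V)$ as a homotopy coherent $C_p$-space.
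\item $\Conf_k(M)$ and $B_k(M)$ are the ordered and unordered configuration spaces of $M$. We write $W_k\subset\R^k$ for the representation of $\Sigma_k$ on vectors with coordinate sum zero.
\end{itemize}

\section{The obstruction class}\label{sec:classes}

In this section we define a characteristic class for families of self-maps of spheres and show that it is nonzero on $SG(m+2)$. We then explain how the main theorems follow.

\begin{nota}\label{nota}
Until the end of section \ref{sec:operads}, we fix a prime $p$, an integer $m\geq 1$ which is even if $p$ is odd, and a power $q$ of $p$ such that $q/p\geq m+2$. Cohomology has coefficients in $\F_p$ unless otherwise stated.
\end{nota}

\subsection{The stable degree of a family of maps}

Let $\pi^0(X)=[X,QS^0]$ be the stable cohomotopy ring of a space $X$. A finite covering $E\to X$ has a class $[E]\in\pi^0(X)$, given by the Pontryagin--Thom collapse of a fiberwise embedding into Euclidean space.

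A family $f\colon X\to\Map(S^{n-1},S^{n-1})$ gives, by unreduced suspension, a map $X\to\Omega^nS^n$. We call its class $s(f)\in\pi^0(X)$ the \emph{stable degree} of $f$. We use the following standard properties.
\begin{enumerate}
\item[(D1)] For composites and joins, $s(f\circ g)=s(f)s(g)$ and $s(f*g)=s(f)s(g)$. The stable degree of a constant family is its ordinary degree. In particular, conjugation by a fixed equivalence does not change $s(f)$.
\item[(D2)] For a family of based maps, $s(f)$ is the class of $X\to\Omega^{n-1}S^{n-1}\to QS^0$.
\item[(D3)] Let $F\colon X\times D^n\to\R^n$ be an extension of $f$. If the zero set of $F$ is a disjoint union of closed pieces, then $s(f)$ is the sum of their local contributions, by excision. Suppose that a piece $E$ is a finite covering of $X$, and that near $E$ the map $F$ has a continuous fiberwise derivative which is positive definite along $E$. Then $E$ contributes $[E]$, since the linear homotopy from this derivative to the identity runs through isomorphisms.
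\item[(D4)] Let $K$ be a finite connected complex. The spherical fibrations over $\Sigma K$ with clutching functions $\gamma\colon K\to SG(n)$ and $\gamma'\colon K\to SG(n')$ are stably equivalent if and only if $s(\gamma)=s(\gamma')$.
\end{enumerate}

\subsection{Construction of the class}

Let $E\to X$ be a finite covering. Let $\binom{E}{q}\to X$ be the finite covering whose points over $x$ are the $q$-element subsets $A$ of $E_x$. It carries a vector bundle $W$ of rank $q-1$, whose fiber at $A$ consists of the functions $A\to\R$ with sum zero. For even $m$, we orient $W^{\oplus m}$ as the complex bundle $(W\otimes\mathbb{C})^{\oplus m/2}$. In all cases of notation \ref{nota}, the bundle $W^{\oplus m}$ thus has a natural mod $p$ Euler class.

\begin{df}\label{df:u}
We let $u(E)\in H^{m(q-1)}(X)$ be the transfer of $e(W^{\oplus m})$ along $\binom{E}{q}\to X$.
\end{df}

Such classes are familiar from the cohomology of symmetric groups and of $QS^0$, where they correspond to powers of the top Dickson invariant; compare \cite{Ma,GSS}.

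\begin{lm}\label{lm:additive}
There is a natural homomorphism of additive groups $u\colon\pi^0(X)\to H^{m(q-1)}(X)$ which vanishes on the integers and satisfies $u([E])=u(E)$.
\end{lm}

\begin{proof}
The class $u(E)$ is natural under pullback. It has positive degree, so it vanishes for trivial coverings.

Given two coverings $E$ and $E'$, the space $\binom{E\sqcup E'}{q}$ is the disjoint union of $\binom{E}{q}$, of $\binom{E'}{q}$, and of the space of subsets $A$ meeting both $E$ and $E'$. On this last space, the indicator function of $A\cap E$ minus its mean is a nowhere zero section of $W$. Therefore $u(E\sqcup E')=u(E)+u(E')$.

It follows that the classes of the universal coverings of degree $k$ over $B\Sigma_k$ are compatible as $k$ increases. By theorem \ref{thm:BPQ}, they define a class $u_0$ on the degree zero component $Q_0S^0$. This class is primitive, since primitivity can be tested on the spaces $B\Sigma_k\times B\Sigma_l$. We set $u(x)=(x-\deg x)^*u_0$.
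\end{proof}

\subsection{Non-vanishing on self-equivalences of spheres}

The collapse map $B_q(\R^{m+1})\to\Omega^{m+1}S^{m+1}$ lands in the component of degree $q$. Taking its loop sum with a fixed map of degree $1-q$, we obtain a family
\[
\gamma\colon B_q(\R^{m+1})\longrightarrow\Omega_1^{m+1}S^{m+1}\subset SG(m+2).
\]

\begin{prop}\label{prop:nonzero}
The class $u(s(\gamma))$ is nonzero. If $\iota$ denotes the tautological family over $SG(m+2)$, then $u(s(\iota)^{p-1})\in H^*(SG(m+2))$ is nonzero.
\end{prop}

\begin{proof}
Let $E$ be the tautological covering of degree $q$ of $B_q(\R^{m+1})$. By (D2), we have $s(\gamma)=[E]+1-q$. The covering $\binom{E}{q}$ has degree one, so $u(s(\gamma))=e(W^{\oplus m})$. This class is nonzero by theorem \ref{thm:BZ}. In particular $u(s(\iota))\neq 0$.

The $(p-1)$-st power map of the connected monoid $SG(m+2)$ multiplies all homotopy groups by $p-1$. It therefore induces an isomorphism in mod $p$ cohomology. By (D1), it pulls $u(s(\iota))$ back to $u(s(\iota)^{p-1})$.
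\end{proof}

\subsection{Proof of theorems \ref{thm:B} and \ref{thm:C}}

The next two results are proved in sections \ref{sec:vanishing} and \ref{sec:operads} respectively.

\begin{thm}\label{thm:vanishing}
Let $V$ be a free representation of $C_p$ of dimension $n\leq pm+1$. Then $u(s(f))=0$ for every family $f\colon X\to G_0(V)$.
\end{thm}

\begin{thm}\label{thm:operad}
Let $N\geq 1$ and consider the free representation $V_N=\R^N\otimes W_p$ of $C_p$. There is a map $b\colon\Aut_0(\E_N)\to G_0(V_N)$ such that
\[
s(b)=s(a)^{p-1}\quad\text{in }\pi^0(\Aut_0(\E_N)).
\]
\end{thm}

Since $V_N$ has dimension $(p-1)N$, they have the following consequence.

\begin{cor}\label{cor:vanishing}
If $(p-1)N\leq pm+1$, then $u(s(a)^{p-1})=0$ in $H^*(\Aut_0(\E_N))$.\qed
\end{cor}

\begin{proof}[Proof of theorem \ref{thm:C}]
Let $K$ be a finite complex equivalent to $B_q(\R^{m+1})$, and let $\xi$ be the fibration over $\Sigma K$ with clutching function $\gamma$. Suppose that $\xi$ is stably equivalent to a fibration classified by a map $\Sigma K\to BG(V)$, with $\dim V\leq pm+1$. As $K$ is connected, the latter has a clutching function $f\colon K\to G_0(V)$. By (D4), we have $s(f)=s(\gamma)$. This is impossible by proposition \ref{prop:nonzero} and theorem \ref{thm:vanishing}.
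\end{proof}

\begin{proof}[Proof of theorem \ref{thm:B}]
By proposition \ref{prop:nonzero}, there are a finite connected complex $K$ and a map $\delta\colon K\to SG(m+2)$ with $u(s(\delta)^{p-1})\neq 0$. For $p=2$, we may take $\delta=\gamma$. Let $\xi$ be the fibration over $\Sigma K$ with clutching function $\delta$.

A family of little $N$-disks operads over $\Sigma K$ has a clutching function $\varphi\colon K\to\Aut_0(\E_N)$. If its space of binary operations is stably equivalent to $\xi$, then $s(\delta)=\varphi^*s(a)$ by (D4). Hence $u(s(a)^{p-1})\neq 0$, and corollary \ref{cor:vanishing} gives $(p-1)N\geq pm+2$. The last assertion of the theorem is the case $p=2$, $m=d-2$.
\end{proof}

\section{Vanishing on equivariant self-equivalences}\label{sec:vanishing}

This section is devoted to theorem \ref{thm:vanishing}. If $n\leq 2$, then $G_0(V)$ is equivalent to a point or a circle, while $u$ has degree greater than one. We therefore assume that $3\leq n\leq pm+1$. We write $S=S(V)$ and let $\pi\colon S\to L=S/C_p$ be the quotient map.

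We first show that equivariant maps of large degree are detected in cohomology by configurations in $L$. We then compute $u$ on these configurations. Finally, we move $G_0(V)$ into a component of large degree.

\subsection{From equivariant maps to configurations}

For $x\in S$, inverse stereographic projection gives a homeomorphism
\[
\psi_x\colon T_xS\cup\{\infty\}\longrightarrow S,\qquad
\psi_x(w)=\frac{(1-|w|^2)\,x+2w}{1+|w|^2},
\]
with $\psi_x(0)=x$ and $\psi_x(\infty)=-x$. These maps commute with isometries. They identify the space of equivariant self-maps of $S$ with the space $\Gamma(L)$ of sections of the fiberwise one-point compactification of $TL$.

We use the following model of the scanning map $B_k(L)\to\Gamma(L)$. Choose $\rho=\rho(C)>0$, continuously in $C\in B_k(L)$, so that the balls of radius $\rho$ around the points of $C$ are embedded and disjoint. The section attached to $C$ is $\infty$ outside these balls. At $\exp_c(v)$, with $c\in C$ and $|v|<\rho$, it is the radial parallel transport of $v/(\rho^2-|v|^2)$.

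Let $f_C$ be the corresponding equivariant self-map of $S$. Let $E_k\to B_k(L)$ be the covering of degree $pk$ whose fiber at $C$ is $\pi^{-1}(C)$.

\begin{lm}\label{lm:scan}
The stable degree of the family $C\mapsto f_C$ is $(-1)^n+[E_k]$.
\end{lm}

\begin{proof}
The fixed points of $f_C$ are exactly the points of $\pi^{-1}(C)$. At each of them, the derivative of $f_C$ is the scalar $1+2/\rho^2$. Regard $S$ as the boundary of the ball of radius $2$ in $V$, and extend $f_C$ over this ball by
\[
F_C(tx)=
\begin{cases}
-tx & \text{if } 0\leq t\leq 1,\\
(t-1)f_C(x)-(2-t)x & \text{if } 1\leq t\leq 2,
\end{cases}
\qquad x\in S.
\]
The zeros of $F_C$ are the origin and the points $\frac32 c$ with $c\in\pi^{-1}(C)$. Near the origin, $F_C$ is $-\mathrm{id}$, which contributes $(-1)^n$. At $\frac32 c$, the derivative of $F_C$ is multiplication by $2$ on $\R c$ and by $2/(3\rho^2)$ on $c^\perp$. It is thus positive definite, and we conclude by (D3).
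\end{proof}

\subsection{The class of a configuration of orbits}

We need a bound on the cohomological dimension of unordered configuration spaces. It is due to Kallel \cite{Ka}, and we include a short proof.

\begin{lm}\label{lm:dimension}
For $j\geq 1$ and $i>j(n-2)+1$, we have $H^i(B_j(L))=0$.
\end{lm}

\begin{proof}
Forgetting points one at a time exhibits $\Conf_j(L)$ as an iterated fiber bundle over $L$ \cite{FN}. Its $j-1$ successive fibers are connected noncompact $(n-1)$-manifolds, whose cohomology with arbitrary local coefficients vanishes above degree $n-2$. By the Serre spectral sequence, the cohomology of $\Conf_j(L)$ with arbitrary local coefficients vanishes above degree
\[
(n-1)+(j-1)(n-2)=j(n-2)+1.
\]

Since $B_j(L)$ is a manifold, there is a largest integer $c$ such that $H^c(B_j(L);M)\neq 0$ for some local system $M$. The functor $H^c(B_j(L);-)$ is then right exact. Let $\tau\colon\Conf_j(L)\to B_j(L)$ be the quotient map. The sum map $\tau_*\tau^*M\to M$ is surjective, so $H^c(\Conf_j(L);\tau^*M)\neq 0$. Hence $c\leq j(n-2)+1$.
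\end{proof}

\begin{prop}\label{prop:orbits}
For every $k$, the class $u(E_k)\in H^*(B_k(L))$ vanishes.
\end{prop}

\begin{proof}
A point of $\binom{E_k}{q}$ is a pair $(C,A)$, where $A\subset\pi^{-1}(C)$ has $q$ elements. Consider the cardinalities of the nonempty fibers of $A\to C$. If they are all equal, their common value divides $q$ and is at most $p$, so it is $1$ or $p$. Thus $\binom{E_k}{q}$ is the disjoint union of three open and closed subspaces. We show that each contributes zero to the transfer.

\emph{(i) The cardinalities are not all equal.} The union of the largest fibers is a nonempty proper subset of $A$ which varies continuously. Its indicator function, minus its mean, is a nowhere zero section of $W$. The Euler class vanishes.

\emph{(ii) The cardinalities are all equal to $1$.} The map $(C,A)\mapsto(C,\pi(A))$ is a covering of degree $p^q$ onto the space of pairs $C'\subset C$ with $|C'|=q$. Since $A\to\pi(A)$ is a bijection, $W$ is pulled back along this covering. The transfer of the Euler class along it is therefore a multiple of $p^q$, hence zero. By transitivity, so is its transfer to $B_k(L)$.

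\emph{(iii) The cardinalities are all equal to $p$.} Then $A=\pi^{-1}(C')$, where $C'=\pi(A)$ has $q/p$ points. So $W$ is pulled back from $B_{q/p}(L)$. Using $n\leq pm+1$ and $q/p\geq m+2$, we compute
\[
m(q-1)-\Big(\frac qp(n-2)+1\Big)=\frac qp\,(pm-n+2)-m-1\geq\frac qp-m-1>0 .
\]
The Euler class vanishes by lemma \ref{lm:dimension}.
\end{proof}

\subsection{Proof of theorem \ref{thm:vanishing}}

Let $\Gamma_k(L)$ be the component of $\Gamma(L)$ containing the image of $B_k(L)$, and let $\iota_k$ be the tautological family of self-maps of $S$ over it. By theorem \ref{thm:McDuff}, we can choose $k$ such that
\[
H^{m(q-1)}(\Gamma_k(L))\longrightarrow H^{m(q-1)}(B_k(L))
\]
is injective. By lemmas \ref{lm:additive} and \ref{lm:scan}, this map sends $u(s(\iota_k))$ to $u(E_k)$. Proposition \ref{prop:orbits} then shows that $u(s(\iota_k))=0$.

Now fix $C\in B_k(L)$ and put $g=f_C$. By lemma \ref{lm:scan}, the degree of $g$ is $D=(-1)^n+pk$, which is prime to $p$. For any family $f\colon X\to G_0(V)$, the family $g\circ f$ takes values in $\Gamma_k(L)$. Using (D1) and the additivity of $u$, we get
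\[
0=u(s(g\circ f))=u(D\cdot s(f))=D\cdot u(s(f)).
\]
Therefore $u(s(f))=0$.\qed

\section{From operads to free actions}\label{sec:operads}

We now prove theorem \ref{thm:operad}. For $p=2$ it is immediate: $\Aut(\E_N)$ acts on the $\Sigma_2$-space $\E_N(2)\simeq S(V_N)$, and the underlying action is $a$.

For general $p$, we reconstruct from the operad the complement of the diagonal in $(\R^N)^p$. This space has a free $C_p$-action. If one of the $p$ points is singled out, it also decomposes as a join of $p-1$ copies of $S^{N-1}$. The construction is a variant of the configuration category of an operad, due to Boavida de Brito and Weiss \cite{BW}.

\subsection{Spaces attached to sets of partitions}

\begin{df}
A \emph{collision type} is a pair $(A,\cP)$, where $A$ is a finite set and $\cP$ is a set of partitions of $A$ closed under refinement. A morphism $(A,\cP)\to(A',\cP')$ is an injection $A'\to A$ along which every partition in $\cP$ restricts to one in $\cP'$.

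A map with source $A$ is \emph{allowed} if the partition of $A$ into its nonempty fibers lies in $\cP$. We let $U\langle A,\cP\rangle$ be the space of allowed maps from $A$ to the open cube $(0,1)^N$.
\end{df}

Let $O$ be a topological operad, with operations indexed by finite sets. Define a semi-simplicial space by
\[
O_t\langle A,\cP\rangle=
\coprod_{A\to S_0\xrightarrow{\varphi_1}\cdots\xrightarrow{\varphi_t}S_t}
O(S_t)\times\prod_{i=1}^t\ \prod_{y\in S_i}O(\varphi_i^{-1}(y)).
\]
Here each $S_i$ is of the form $\{1,\dots,k\}$ with $k\geq 0$, and the composite $A\to S_t$ is required to be allowed. The face $d_i$ omits $S_i$. For $i=0$ it forgets the operations indexed by the elements of $S_1$, and for $i>0$ it uses operadic composition. The last face is well defined because $\cP$ is closed under refinement.

Let $O\langle A,\cP\rangle$ be the geometric realization. It is a functor of $O$ and of the collision type, and it preserves weak equivalences in $O$.

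\begin{lm}\label{lm:model}
There is a zigzag of weak equivalences between $\E_N\langle A,\cP\rangle$ and $U\langle A,\cP\rangle$, natural in the collision type. On $0$-simplices, it is represented by the map that sends each element of $A$ to the center of the corresponding cube.
\end{lm}

We postpone the proof to section \ref{sec:technical}.

\subsection{Proof of theorem \ref{thm:operad}}

Let $A=\{0,\dots,p-1\}$, and let $\cP$ be the set of partitions of $A$ with at least two blocks. Define
\[
Z(O)=O\langle A,\cP\rangle,\qquad
Y(O)=O\big\langle\{0,1\},\{\text{the discrete partition}\}\big\rangle .
\]
The group $C_p$ acts on $Z(O)$ by cyclic permutations of $A$, naturally in $O$. By lemma \ref{lm:model}, the $C_p$-space $Z(\E_N)$ is equivalent to the complement of the diagonal in $(\R^N)^p$, hence to $S(V_N)$. The functor $Z$ thus induces a map
\[
b\colon\Aut_0(\E_N)\longrightarrow G_0(V_N).
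\]

It remains to identify the underlying non-equivariant action. For a nonempty subset $I\subset\{1,\dots,p-1\}$, let $\cP_I$ be the set of partitions of $A$ in which the block of $0$ is disjoint from $I$. Restricting to the subsets $\{0,i\}$ for $i\in I$ gives maps $O\langle A,\cP_I\rangle\to Y(O)^I$. The inclusion of the $0$-simplices indexed by a fixed bijection $\{0,1\}\to S_0$ gives a map $O(2)\to Y(O)$. We obtain a zigzag, natural in $O$,
\begin{equation}\label{eqn:zigzag}
Z(O)\longleftarrow\hocolim_I O\langle A,\cP_I\rangle
\longrightarrow\hocolim_I Y(O)^I
\longleftarrow\hocolim_I O(2)^I,
\end{equation}
where the sets $I$ are ordered by reverse inclusion. The last term is the join of $p-1$ copies of $O(2)$.

We claim that these three maps are weak equivalences for $O=\E_N$.
\begin{enumerate}
\item We have $\cP=\bigcup_i\cP_{\{i\}}$ and $\cP_I=\bigcap_{i\in I}\cP_{\{i\}}$. In each simplicial degree $t$, the spaces $O_t\langle A,\cP_{\{i\}}\rangle$ therefore form an open cover of $O_t\langle A,\cP\rangle$, with intersections $O_t\langle A,\cP_I\rangle$. So the first map is a weak equivalence.
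\item The space $U\langle A,\cP_I\rangle$ consists of the tuples $(z_0,\dots,z_{p-1})$ with $z_i\neq z_0$ for $i\in I$. The directions of the vectors $z_i-z_0$ give an equivalence from it to $(S^{N-1})^I$. Hence $U\langle A,\cP_I\rangle\to\Conf_2((0,1)^N)^I$ is an equivalence. By lemma \ref{lm:model}, so is the second map.
\item Under lemma \ref{lm:model}, the map $\E_N(2)\to Y(\E_N)$ takes a pair of cubes to the pair of their centers. It is thus an equivalence, and so is the third map.
\end{enumerate}

By homotopy invariance, the claim holds for every operad weakly equivalent to $\E_N$. The zigzag \eqref{eqn:zigzag} is therefore an equivalence of spaces with an action of $\Aut(\E_N)$. Up to conjugation by a fixed equivalence of spheres, the family underlying $b$ is then homotopic to the join of $p-1$ copies of $a$. By (D1), we get $s(b)=s(a)^{p-1}$.\qed

\subsection{Proof of lemma \ref{lm:model}}\label{sec:technical}

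By composing operations, a $t$-simplex of $\E_N\langle A,\cP\rangle$ can be described as a sequence of configurations of labelled cubes $x_i\in\E_N(S_i)$, for $0\leq i\leq t$, together with a map $A\to S_0$. Each cube of $x_{i-1}$ must lie in a cube of $x_i$, which determines $\varphi_i$, and the composite $A\to S_t$ must be allowed.

Write $x\prec x'$ if each closed cube of $x$ lies in the interior of a cube of $x'$. Let $X_t$ be the space of $t$-simplices with $x_0\prec\dots\prec x_t$, equipped with a map $z\colon A\to(0,1)^N$ which sends each element of $A$ into the interior of the corresponding cube of $x_0$. The partition of $A$ defined by $z$ refines the one defined by $A\to S_t$, so $z$ is allowed. We obtain a semi-simplicial space $X_\bullet$ and maps
\[
\E_N\langle A,\cP\rangle\longleftarrow|X_\bullet|\longrightarrow U\langle A,\cP\rangle,
\]
natural in the collision type.

The left map is the realization of a levelwise homotopy equivalence. Indeed, the possible choices of $z$ form a product of open cubes, and any nesting can be made strict by shrinking cubes toward their centers.

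For the right map, we apply theorem \ref{thm:GRW}. In a point of $X_0$, the map $A\to S_0$ is determined by $x_0$ and $z$. Thus $X_0$ is an open subspace of $\big(\coprod_k\E_N(k)\big)\times U\langle A,\cP\rangle$, and its projection to $U\langle A,\cP\rangle$ has a local section through every point. The space $X_t$ is the subspace of the $(t+1)$-fold fiber product of $X_0$ defined by the relation $\prec$, which is open and transitive.

Finally, fix $z\in U\langle A,\cP\rangle$ and finitely many points of $X_0$ above it. Sufficiently small cubes centered at the distinct points of $z(A)$ define a point of $X_0$ above $z$ which precedes all the given ones. The hypotheses of theorem \ref{thm:GRW} are satisfied, so the right map is a weak equivalence.

The last assertion of the lemma holds because taking centers defines a section of the left map in degree $0$.\qed

\section{Applications}\label{sec:applications}

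\subsection{The splitting problem}

We first treat odd dimensions at odd primes. The argument is classical in nature; for related results on fiberwise self-maps of sphere bundles, see \cite{No}.

\begin{prop}\label{prop:odd}
Let $d=2k+1\geq 3$ and let $p$ be an odd prime. Then the map
\[
\pi_*(\Aut_0(\E_d))\otimes\Z_{(p)}\longrightarrow\pi_*(SG(d))\otimes\Z_{(p)}
\]
is not surjective.
\end{prop}

\begin{proof}
All homotopy groups in this proof are localized at $p$. Suppose that the map is surjective. Since $a$ factors through maps that commute with the antipodal map, conjugation by the antipodal map is then the identity of $\pi_*(SG(d))$. As $d$ is odd, the same holds for conjugation by a reflection $r$ of $S^{2k}$ fixing the base point.

Conjugation by $r$ acts on the evaluation fibration
\[
\Omega^{2k}_1S^{2k}\longrightarrow SG(d)\longrightarrow S^{2k}.
\]
On $\pi_{j+1}(S^{2k})$ it acts by $r_*$. On $\pi_j(\Omega_1^{2k}S^{2k})\cong\pi_{j+2k}(S^{2k})$ it acts by $-r_*$, the sign coming from precomposition with $r$. Our assumption implies that, for all $j\geq 1$, the boundary map $\partial$ is an isomorphism between the $(-1)$-eigenspaces of these two involutions.

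Let $\epsilon$ be the identity class of $S^{2k}$. By Serre \cite{Ser}, suspension and composition with the Whitehead square $[\epsilon,\epsilon]$ give an isomorphism
\[
\pi_{i-1}(S^{2k-1})\oplus\pi_i(S^{4k-1})\cong\pi_i(S^{2k}).
\]
The map $r_*$ acts by $-1$ on the first summand and by $+1$ on the second. The two eigenspaces above are therefore $\pi_j(S^{2k-1})$ and $\pi_{j+2k}(S^{4k-1})$.

Up to sign, $\partial$ is the Whitehead product with $\epsilon$ \cite{Wh}, and $[\epsilon,\Sigma\beta]=\pm[\epsilon,\epsilon]\circ\Sigma^{2k}\beta$. It follows that the suspension map $S^{2k-1}\to\Omega^{2k}S^{4k-1}$ is a $p$-local equivalence. This is false, since the target has infinite-dimensional mod $p$ homology \cite[Part III]{CLM}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:A}]
We start with the $p$-local statement. If $p$ and $d$ are both odd, it follows from proposition \ref{prop:odd}.

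Otherwise, either $p=2$ and $d\geq 3$, or $p$ is odd and $d$ is even with $d\geq 2p$. In both cases $m=d-2$ is as in notation \ref{nota}. Moreover $d\geq 2p-1$, which is equivalent to $(p-1)d\leq pm+1$. By proposition \ref{prop:nonzero} and corollary \ref{cor:vanishing}, the map
\[
a^*\colon H^*(SG(d);\F_p)\longrightarrow H^*(\Aut_0(\E_d);\F_p)
\]
kills the nonzero class $u(s(\iota)^{p-1})$. So there is no $p$-local right inverse.

A right inverse of $a\colon\Aut(\E_d)\to G(d)$ would give, after a translation, a right inverse on identity components. The case $p=2$ excludes this for every $d\geq 3$. A section of $B\Aut(\E_d)\to BG(d)$ would give such a right inverse by looping. Finally, for $d\leq 2$ the composite $BO(d)\to B\Aut(\E_d)\to BG(d)$ is an equivalence, which provides a section.
\end{proof}

\subsection{Fiberwise configuration spaces}

\begin{df}
Let $E\to B$ be a fibration with fiber equivalent to a manifold $M$. A \emph{$\Sigma_2$-equivariant fiberwise configuration space of two points} for $E$ is a fibration $C\to B$ with a fiberwise $\Sigma_2$-action, together with an equivariant map $C\to E\times_BE$ over $B$. We require that for every $y\in B$, under some equivalence $E_y\simeq M$, the fiber $C_y$ is equivalent to $\Conf_2(M)$ as a homotopy coherent $\Sigma_2$-space over $M\times M$.
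\end{df}

Every fiber bundle with fiber $M$ has one, namely the complement of the diagonal in $E\times_BE$.

\begin{cor}\label{cor:conf}
For every $n\geq 2$, there is a fibration with fiber $S^n$ over a finite complex that has no $\Sigma_2$-equivariant fiberwise configuration space of two points.
\end{cor}

\begin{proof}
Let $E$ be the fibration of theorem \ref{thm:C} for $p=2$ and $m=n-1$, and suppose that $C$ exists. The space $\Conf_2(S^n)$ retracts equivariantly by deformation onto the space of antipodal pairs. Hence $C$ is a spherical fibration of rank $n+1$ with a fiberwise free $C_2$-action, and the first projection $C\to E$ is a fiber homotopy equivalence. Since $n+1\leq 2m+1$, this contradicts theorem \ref{thm:C}.
\end{proof}

\appendix
\section{Appendix: recollections}

We state here, in the form in which they are used, four results from the literature.

\begin{thm}[Barratt--Priddy, Quillen, Segal \cite{BP,Seg}]\label{thm:BPQ}
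Let $T_k\to B\Sigma_k$ be the universal covering of degree $k$. The classes $[T_k]-k$ define a homology isomorphism $B\Sigma_\infty\to Q_0S^0$.
\end{thm}

\begin{thm}[{Blagojevi\'c--Ziegler \cite[Theorem 1.2 and its proof]{BZ}}]\label{thm:BZ}
Let $q>1$ be a power of a prime $p$, and let $m\geq 1$, with $m$ even if $p$ is odd. The space $B_q(\R^{m+1})$ is equivalent to a finite complex, and the vector bundle over it associated with $W_q^{\oplus m}$ has nonzero Euler class in $H^{m(q-1)}(B_q(\R^{m+1});\F_p)$.
\end{thm}

More precisely, Blagojevi\'c and Ziegler construct a free $\Sigma_q$-cell model of $\Conf_q(\R^{m+1})$ of dimension $m(q-1)$, with one orbit of top cells. The Euler cocycle takes the value $1$ on this orbit. The value of any coboundary there is an integral combination of the numbers $\binom{q}{i}$ with $0<i<q$, which are all divisible by $p$. The result goes back to Vassiliev \cite{Va} for the plane; see also \cite{KHA}.

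\begin{thm}[{McDuff \cite[Theorem 1.1]{McD}}]\label{thm:McDuff}
Let $L$ be a closed connected smooth manifold of dimension at least two. For each $i$, the scanning map $B_k(L)\to\Gamma_k(L)$ induces an isomorphism on $H_i(-;\Z)$ for all sufficiently large $k$.
\end{thm}

The two usual sign conventions for scanning differ by the automorphism $-1$ of $TL$, so the statement holds for both.

\begin{thm}[{Galatius--Randal-Williams \cite[Theorem 6.2]{GRW}}]\label{thm:GRW}
Let $\varepsilon\colon X_0\to U$ be a map, and let $\prec$ be an open relation in $X_0\times_UX_0$. Let $X_t$ be the space of tuples $(v_0,\dots,v_t)$ lying in a common fiber, with $v_i\prec v_j$ for all $i<j$. Assume that:
\begin{enumerate}
\item $\varepsilon$ is surjective and has a local section through every point of $X_0$;
\item for every nonempty finite subset of a fiber, there is a point $v$ in that fiber with $v\prec w$ for all $w$ in the subset.
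\end{enumerate}
Then $|X_\bullet|\to U$ is a weak equivalence.
\end{thm}

The original statement uses the opposite ordering of vertices, which does not change the realization.

\begin{thebibliography}{GRW}
\small

\bibitem[AF]{AF} D.~Ayala and J.~Francis, \emph{Factorization homology of topological manifolds}, J. Topol. 8 (2015).

\bibitem[AK]{AK} M.~Aouina and J.~R.~Klein, \emph{On the homotopy invariance of configuration spaces}, Algebr. Geom. Topol. 4 (2004).

\bibitem[BH]{BH} P.~Boavida de Brito and G.~Horel, \emph{On the formality of the little disks operad in positive characteristic}, arXiv:1903.09191.

\bibitem[BP]{BP} M.~Barratt and S.~Priddy, \emph{On the homology of non-connected monoids and their associated groups}, Comment. Math. Helv. 47 (1972).

\bibitem[BS]{BS} J.~C.~Becker and R.~E.~Schultz, \emph{Equivariant function spaces and stable homotopy theory I}, Comment. Math. Helv. 49 (1974).

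\bibitem[BW]{BW} P.~Boavida de Brito and M.~Weiss, \emph{Spaces of smooth embeddings and configuration categories}, J. Topol. 11 (2018).

\bibitem[BZ]{BZ} P.~V.~M.~Blagojevi\'c and G.~M.~Ziegler, \emph{Convex equipartitions via equivariant obstruction theory}, Israel J. Math. 200 (2014); arXiv:1202.5504.

\bibitem[CLM]{CLM} F.~R.~Cohen, T.~J.~Lada and J.~P.~May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.

\bibitem[FN]{FN} E.~Fadell and L.~Neuwirth, \emph{Configuration spaces}, Math. Scand. 10 (1962).

\bibitem[GRW]{GRW} S.~Galatius and O.~Randal-Williams, \emph{Stable moduli spaces of high-dimensional manifolds}, Acta Math. 212 (2014).

\bibitem[GSS]{GSS} C.~Giusti, P.~Salvatore and D.~Sinha, \emph{The mod-2 cohomology rings of symmetric groups}, J. Topol. 5 (2012).

\bibitem[HKK]{HKK} G.~Horel, M.~Krannich and A.~Kupers, \emph{Two remarks on spaces of maps between operads of little cubes}, arXiv:2211.00908.

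\bibitem[Id]{Id} N.~Idrissi, \emph{Homotopy invariance of configuration spaces I: Highly connected manifolds}, arXiv:2612.11876.

\bibitem[Ka]{Ka} S.~Kallel, \emph{Symmetric products, duality and homological dimension of configuration spaces}, Geom. Topol. Monogr. 13 (2008).

\bibitem[KHA]{KHA} R.~Karasev, A.~Hubard and B.~Aronov, \emph{Convex equipartitions: the spicy chicken theorem}, Geom. Dedicata 170 (2014).

\bibitem[KP]{KP} D.~S.~Kahn and S.~B.~Priddy, \emph{Applications of the transfer to stable homotopy theory}, Bull. Amer. Math. Soc. 78 (1972).

\bibitem[KW]{KW} A.~Khoroshkin and T.~Willwacher, \emph{Real models for the framed little $n$-disks operads}, arXiv:1705.08108.

\bibitem[Lu]{Lu} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Ma]{Ma} I.~Madsen, \emph{On the action of the Dyer--Lashof algebra in $H_*(G)$}, Pacific J. Math. 60 (1975).

\bibitem[McD]{McD} D.~McDuff, \emph{Configuration spaces of positive and negative particles}, Topology 14 (1975).

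\bibitem[MM]{MM} B.~M.~Mann and E.~Y.~Miller, \emph{Characteristic classes for spherical fibrations with fibre-preserving free group actions}, Pacific J. Math. 108 (1983).

\bibitem[No]{No} J.~L.~Noakes, \emph{Self-maps of sphere bundles I}, J. Pure Appl. Algebra 10 (1977).

\bibitem[RW]{RW} O.~Randal-Williams, \emph{Diffeomorphisms of discs}, arXiv:2201.02380.

\bibitem[Seg]{Seg} G.~Segal, \emph{Configuration-spaces and iterated loop-spaces}, Invent. Math. 21 (1973).

\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Groupes d'homotopie et classes de groupes ab\'eliens}, Ann. of Math. 58 (1953).

\bibitem[Va]{Va} V.~A.~Vassiliev, \emph{Braid group cohomologies and algorithm complexity}, Funct. Anal. Appl. 22 (1988).

\bibitem[Wh]{Wh} G.~W.~Whitehead, \emph{On products in homotopy groups}, Ann. of Math. 47 (1946).

\end{thebibliography}
\end{document}
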